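\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Proof}{\noindent {\itshape Proof.} }
\newcommand{\Eop}{\hfill \textrm{q.e.d.}\vskip .2cm}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The Farrell--Jones conjecture for Euclidean Artin groups]
{The Farrell--Jones Conjecture for Artin Groups of Euclidean Type and their Amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction.}
This paper carries the poset groups of Brady and Watt \cite{BW} into algebraic $K$- and $L$-theory. We prove the Farrell--Jones conjecture for every Artin group of Euclidean type and, more generally, for every Artin group of \emph{type FE}. By this we mean that each irreducible standard parabolic subgroup with no label $\infty$ is of finite or Euclidean type. The conjecture computes the $K$- and $L$-theory of a group ring from those of the virtually cyclic subgroups. For a torsion-free group it implies, for example, that the Whitehead group vanishes.
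\vskip .2cm
In \cite{brady}, \cite{BW} and \cite{bessis} a group and a finite K$(\pi,1)$ are built from the interval $[I,\gamma]$ below a Coxeter element of a finite reflection group. The construction works because this interval is a lattice, and the group turns out to be the Artin group. For a Euclidean Coxeter group the interval need not be a lattice \cite{mccammond}. McCammond and Sulway \cite{MS} enlarged it to one, and Paolini and Salvetti \cite{PS} used the enlargement to prove the K$(\pi,1)$ conjecture in this case. These lattices are infinite, so the complexes they define are not locally finite, and the usual geometric criteria for the Farrell--Jones conjecture do not apply to them.
\vskip .2cm
Huang and Osajda \cite{HO} proved the Farrell--Jones conjecture for Artin groups of finite type and of type FC, by showing that they act geometrically on Helly graphs. Roushon \cite{roushon1, roushon2} treated Euclidean groups of classical type using orbifold braid groups. Further classes are covered by Haettel and Huang \cite{HH} and by Durham, Minsky and Sisto \cite{DMS}. To our knowledge the conjecture was open for $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ and $\widetilde F_4$, and hence for all Artin groups containing one of these. Type FE includes all the Euclidean groups and all groups of type FC, together with the Artin groups obtained by amalgamating such pieces. The K$(\pi,1)$ conjecture has recently been announced for all Artin groups \cite{O1}. So has an Artin group with no geometric action on a CAT(0) space \cite{O2}, which rules out one general approach to the Farrell--Jones conjecture. We use neither result, and we do not settle the conjecture for arbitrary Artin groups.
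\vskip .2cm
Our method is to roll up the infinite lattice. Dividing it by a large power of conjugation by $\gamma$ gives a finite poset. We show that this poset is again a lattice, so that it has a poset group of its own. The main point is that the map between the two poset groups has free kernel. Thus every irreducible Euclidean Artin group maps, with free kernel, to a Garside group with finitely many simple elements.
\vskip .2cm
Several of the ingredients have precedents. In type $\widetilde A$ the braid groups of the complex reflection groups $G(e,e,n)$ are quotients of the Artin group \cite{CLL} and carry finite noncrossing lattices \cite{BC}. Antol\'{\i}n, Coulon and Gandini \cite{ACG} used Dehn fillings to prove the Farrell--Jones conjecture for certain relatively hyperbolic groups, and our quotients play a similar part. The filtration by length in section 5 is the one used in \cite{brady} and \cite{bestvina} to prove contractibility. Our treatment of amalgams follows Godelle and Paris \cite{GP}, and the Helly graph of section 6 is modelled on that of \cite{HO}.
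\vskip .2cm
In section 2 we recall poset groups in the generality that we need. In section 3 we show that the Euclidean intervals have two finiteness properties. In section 4 these properties are used to construct the finite quotients and to show that they are lattices. In section 5 we prove that the kernel is free. Section 6 extends the construction to amalgams, and section 7 deduces the Farrell--Jones conjecture.

\section{Germs and poset groups.}

The construction of \cite{BW} uses only the partial multiplication that an interval inherits from the ambient group. We need it for quotients of intervals, so we begin by isolating this structure.

\begin{definition}
A \emph{germ} is a set $P$ with an element $I$ and a partially defined product satisfying the following conditions.
\begin{enumerate}
\item[(G1)] $Ix=xI=x$ for all $x$. The product $(xy)z$ is defined if and only if $x(yz)$ is defined, and then they are equal.
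\item[(G2)] Each of $xy=xz$ and $yx=zx$ implies $y=z$.
\item[(G3)] There is a length function $l$, whose values are non-negative integer multiples of a fixed rational number, such that $l(xy)=l(x)+l(y)$ and $l$ vanishes only at $I$.
\item[(G4)] There is an element $\Delta$ such that for each $x$ there are $y$ and $z$ with $xy=zx=\Delta$.
\item[(G5)] $P$ is a lattice under the partial order in which $x\le w$ means that $w=xy$ for some $y$.
\end{enumerate}
If $w=xy$ we call $x$ a left divisor and $y$ a right divisor of $w$.
\end{definition}

For example, let $C$ be a group with a weighted generating set, let $l$ be the resulting length function, and for $\gamma\in C$ put
\[ [I,\gamma]=\{x\in C : l(x)+l(x^{-1}\gamma)=l(\gamma)\}. \]
This interval is \emph{balanced} if it is also the set of $x$ with $l(\gamma x^{-1})+l(x)=l(\gamma)$. Declare $xy$ to be defined when the product in $C$ lies in the interval and the lengths add. If there are finitely many weights, all positive and rational, then a balanced interval which is a lattice is a germ, with $\Delta=\gamma$.
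\vskip .2cm
In any germ we define $\partial x$ by $x\,\partial x=\Delta$. By (G2) and (G4) the map $\part$ is a bijection. We set $\varphi=\part^2$. In an interval, $\varphi(x)=\gamma^{-1}x\gamma$.

\begin{lemma}\label{basic}
\textup{(a)} $xy$ is defined if and only if $y\le\partial x$.

\textup{(b)} $y$ is a right divisor of $w$ if and only if $\partial w\le \partial y$.

\textup{(c)} $\varphi$ is an automorphism of the germ $P$.
\end{lemma}
\Proof If $xy$ is defined then $y\,\partial(xy)=\partial x$. If $yz=\partial x$ then $x(yz)$ is defined, and hence so is $xy$. This proves (a).

The equations $xyz=\Delta$ and $yz\varphi(x)=\Delta$ are equivalent, since each says that $yz=\partial x$. Taking $z=\partial w$, we find that $xy=w$ is equivalent to $\partial y=(\partial w)\varphi(x)$, which gives (b). A second application shows that $xy=w$ is equivalent to $z\varphi(x)\varphi(y)=\Delta$, that is, to $\varphi(x)\varphi(y)=\varphi(w)$. As $\varphi$ preserves length, (c) follows. \Eop

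\begin{definition}
The \emph{poset group} $\Gamma(P)$ has a generator $\{x\}$ for each $x\in P$ and a relation $\{x\}\{y\}=\{xy\}$ for each product defined in $P$. The monoid with the same presentation is $\Gamma_+(P)$.
\end{definition}

The basic properties of poset groups are as follows. For intervals see section 5 of \cite{BW} and \cite{bessis}. For general germs, finite or not, see Chapters V and VI of \cite{DDGKM}. The criterion given there asks that among the $z\le y$ for which $xz$ is defined there be a greatest one. In our case this is $y\wedge\partial x$, and by Lemma~\ref{basic}(b) the criterion also holds with left and right interchanged.

\begin{thm}\label{garside}
Let $P$ be a germ. Then $P$ embeds in $\Gamma_+(P)$ and $\Gamma_+(P)$ embeds in $\Gamma(P)$. Write $g\preceq h$ if $g^{-1}h\in\Gamma_+(P)$. Then $\Gamma(P)$ is a lattice under $\preceq$, and the interval from $1$ to $\{\Delta\}$ is the poset $(P,\le)$.
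\end{thm}

From now on we omit the braces. The length $l$ extends to a homomorphism on $\Gamma(P)$. The relations give $x\Delta=x(\partial x)\varphi(x)=\Delta\varphi(x)$. Hence right multiplication by $\Delta$ preserves $\preceq$, and each $g\in\Gamma(P)$ satisfies $\Delta^jg\in\Gamma_+(P)$ for all large $j$. The group $\Gamma(P)$ is torsion-free, since an element of finite order would fix, by left multiplication, the join of its powers. A direct product of germs is a germ, and its poset group is the product of the poset groups.

\begin{definition}
An element $\delta\in P$ is \emph{parabolic} if its left and right divisors form the same set $P'$, and $xy\in P'$ whenever $x,y\in P'$ and $xy$ is defined in $P$. We call $P'$ a \emph{parabolic subgerm}. It is a germ with top element $\delta$.
\end{definition}

A subset of a lattice is \emph{convex} if it contains every element lying between two of its elements. The next lemma is well known for finite germs \cite{godelle}.

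\begin{lemma}\label{parabolic}
If $P'$ is a parabolic subgerm of $P$ then $\Gamma(P')$ embeds in $\Gamma(P)$ as a convex sublattice, and $P\cap\Gamma(P')=P'$. If $P''$ is another parabolic subgerm then $\Gamma(P')\cap\Gamma(P'')$ is generated by $P'\cap P''$.
\end{lemma}
\Proof Applying a defining relation of $\Gamma_+(P)$ to a word with letters in $P'$ gives another such word, and the relation used is one of $\Gamma_+(P')$. So $\Gamma_+(P')$ embeds in $\Gamma_+(P)$, and every positive word for one of its elements has all its letters in $P'$. In particular $\Gamma_+(P')$ contains the left and right divisors of its elements.

Each element of $\Gamma(P')$ has the form $a^{-1}b$ with $a,b\in\Gamma_+(P')$. Hence $\Gamma(P')$ embeds in $\Gamma(P)$. If $a^{-1}b\in\Gamma_+(P)$ then it is a right divisor of $b$. Thus $\Gamma(P')\cap\Gamma_+(P)=\Gamma_+(P')$, and $P\cap\Gamma(P')=P'$. If $g\preceq x\preceq h$ with $g,h\in\Gamma(P')$, then $g^{-1}x$ is a left divisor of $g^{-1}h\in\Gamma_+(P')$, so $x\in\Gamma(P')$. Therefore $\Gamma(P')$ is convex. Any two of its elements have upper and lower bounds in $\Gamma(P')$, so it is a sublattice.

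Finally let $g\in\Gamma(P')\cap\Gamma(P'')$ and put $a=(g\wedge 1)^{-1}$. Both $a$ and $ag$ lie in $\Gamma_+(P')\cap\Gamma_+(P'')$, so they are words in $P'\cap P''$. \Eop

\section{Intervals in finite and Euclidean Coxeter groups.}

Let $(W,S)$ be an irreducible finite or Euclidean Coxeter system with Artin group $A$. It acts as a reflection group on a Euclidean space with translation space $V$, where $\dim V=|S|$ in the finite case and $\dim V=|S|-1$ in the Euclidean case. For an isometry $u$ we write $L(u)$ for its linear part, $F(u)$ for its fixed set, and $M(u)$ for the image of $L(u)-I$. We call $u$ \emph{elliptic} if $F(u)$ is non-empty. In that case $u(q)-q\in M(u)$ for every point $q$.

Fix an ordering of $S$. For $R\subseteq S$ let $\gamma_R$ be the ordered product of the elements of $R$, and put $\gamma=\gamma_S$. We use the following published results.

\begin{thm}\label{known}
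There is a group $C$ of isometries, generated by the reflections of $W$, each of weight $1$, and a finite set of translations of positive rational weight, with these properties.
\begin{enumerate}
\item[(a)] $l(\gamma)=|S|$, and the interval $P=[I,\gamma]$ in $C$ is a balanced lattice.
\item[(b)] All but finitely many elements of $P$ are elliptic elements of $W$.
\item[(c)] Sending each standard generator to the corresponding element of $P$ defines an embedding of $A$ in $\Gamma(P)$.
\end{enumerate}
If $W$ is finite then $C=W$ and the embedding is an isomorphism.
\end{thm}

For finite $W$ see \cite{bessis}, \cite{BW} and \cite{BW2}. For Euclidean $W$, parts (a) and (c) are Theorems A, B and C of \cite{MS}. Part (b) is contained in the description of $P$ given there and recalled in \cite{PS}: $P$ is the union of the interval in $W$ with a finite set, and the interval in $W$ has only finitely many non-elliptic elements.

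\begin{lemma}\label{elliptic}
Let $u\in W$ be elliptic. Then $l(u)=\dim M(u)$, and every factorisation of $u$ of minimal length in $C$ consists of reflections which fix $F(u)$ pointwise.
\end{lemma}
\Proof The stabiliser in $W$ of a point is a finite reflection group, so $u$ is a product of $\dim M(u)$ reflections by Proposition 2.2 of \cite{BW}. In any factorisation of $u$, the normal vectors of the reflections used span a space containing $M(u)$. Hence a minimal factorisation has no translations and exactly $\dim M(u)$ reflections, whose normals are independent. Let $q\in F(u)$ and apply these reflections to $q$ one after another. The displacements are multiples of the normals and their sum is zero, so each of them is zero. \Eop

For $R\subseteq S$ with $W_R$ finite, let $P_R$ be the interval $[I,\gamma_R]$ in $W_R$, taken with respect to the reflections of $W_R$.

\begin{proposition}\label{sub}
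$P_R$ is a parabolic subgerm of $P$, and $P_R\cap P_{R'}=P_{R\cap R'}$.
\end{proposition}
\Proof Moving the letters of $R$ to the front of $\gamma$, and conjugating the others as we go, writes $\gamma$ as $\gamma_R$ times $|S|-|R|$ reflections. So $\gamma_R\in P$ and $l(\gamma_R)=|R|$. An element of $W$ which fixes $F(\gamma_R)$ pointwise fixes the intersection of the walls of $R$, and so lies in $W_R$. By Lemma~\ref{elliptic}, the left divisors and the right divisors of $\gamma_R$ in $P$ are therefore exactly the elements of $P_R$. The same lemma gives $l(z)\le |R|$ for all $z\in W_R$.

Suppose that $x,y\in P_R$ and that $xy$ is defined in $P$. Put $m=\gamma_R\wedge\partial x$, so that $y\le m$. The element $x'=x^{-1}\gamma_R$ lies below both $\gamma_R$ and $\partial x$, so $x'\le m$. On the other hand $xm$ is defined and lies in $W_R$, whence
\[ l(m)\le |R|-l(x)=l(x'). \]
Thus $m=x'$, so $y\le x'$ and $xy\le\gamma_R$.

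For the last statement, $\gamma_R\wedge\gamma_{R'}$ lies above $\gamma_{R\cap R'}$ and belongs to $W_R\cap W_{R'}=W_{R\cap R'}$. Its length is at most $|R\cap R'|$, so it equals $\gamma_{R\cap R'}$. \Eop

\begin{definition}
A germ is \emph{periodic} if $\varphi$ has only finitely many orbits, and each element with an infinite orbit has only finitely many left divisors.
\end{definition}

\begin{proposition}\label{periodic}
If $W$ is Euclidean then $P$ is periodic.
\end{proposition}
\Proof Let $P_*$ be the set of $u\in P$ such that $u$ and $\partial u$ are both elliptic elements of $W$. This set is $\varphi$-invariant, and its complement is finite by Theorem~\ref{known}(b). So every element with an infinite orbit lies in $P_*$. By Lemma~\ref{elliptic} the left divisors of $u\in P_*$ lie in the stabiliser in $W$ of a point, which is finite. It remains to show that $P_*$ consists of finitely many orbits.

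The Coxeter element $\gamma$ has no fixed point, and $M(\gamma)$ is a hyperplane in $V$; see \cite{mccammond}. The vectors $\gamma(q)-q$ thus form a coset of $M(\gamma)$ which misses the origin, and so they span $V$. Since $L(\gamma)$ has finite order, some power $\gamma^N$ is the translation $t_\nu$ by a non-zero vector $\nu$, and $L(\gamma)\nu=\nu$.

Let $u\in P_*$. From $\gamma=u\,\partial u$ we see that each vector $\gamma(q)-q$ lies in $M(u)+M(\partial u)$, so this sum is $V$. The dimensions of the two summands add up to $l(\gamma)=\dim V+1$. Hence $M(u)\cap M(\partial u)$ is a line. Moreover $L(u)\nu\ne\nu$. Otherwise $L(\partial u)$ would also fix $\nu$, and both summands would be orthogonal to $\nu$.

Now let $u'\in P_*$ have the same linear part as $u$, and write $u'=t_\lambda u$. As $u$ and $u'$ are elliptic, $\lambda\in M(u)$, and hence $L(u)^{-1}\lambda\in M(u)$. Similarly $\partial u'=t_{-L(u)^{-1}\lambda}\,\partial u$ gives $L(u)^{-1}\lambda\in M(\partial u)$. So $\lambda$ is confined to a line. It also belongs to the translation lattice of $W$, and therefore to a fixed cyclic group. The map $\varphi^N$ is conjugation by $t_\nu$. It preserves linear parts and adds the non-zero vector $L(u)\nu-\nu$ to $\lambda$. Thus the elements of $P_*$ with a given linear part fall into finitely many orbits of $\varphi^N$. Only finitely many linear parts occur in $W$. \Eop

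\section{The lattice property.}

In this section and the next, $P$ is any periodic germ. Let $P_0$ be the finite set of elements with finite $\varphi$-orbit and let $P_1$ be its complement. Both sets are invariant under $\part$.

Make $P_1$ into a graph by joining two elements when one is a left or right divisor of the other. This graph is locally finite. Indeed, $x\in P_1$ has finitely many left divisors, and by (G2) it has equally many right divisors. If $w=xy$ then $\partial w$ is a right divisor of $\partial x$, and if $w=yx$ then $\partial w$ is a left divisor of $\partial x$. Since $\partial x\in P_1$, there are finitely many $w$ of either kind.

The automorphism $\varphi$ acts on this graph with finitely many orbits of vertices, all infinite. So for every sufficiently large common multiple $k$ of the orbit sizes in $P_0$, the automorphism $\psi=\varphi^k$ fixes $P_0$ pointwise and satisfies the following condition.
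\begin{quote}
$(*)$ \ If $x\in P_1$ and $j\ne0$, no path of length at most $4$ in $P_1$ joins $x$ to $\psi^j(x)$.
\end{quote}
Fix such a $k$. Let $Q$ be the set of orbits of $\psi$ on $P$, and write $\bar x$ for the orbit of $x$. The set $Q$ is finite.

\begin{lemma}\label{welldef}
If $xy$ and $x\psi^j(y)$ are both defined, they lie in the same orbit of $\psi$.
\end{lemma}
\Proof This is clear if $y\in P_0$. If $x\in P_0$ then $x\psi^j(y)=\psi^j(xy)$. If $x,y\in P_1$ then $y$ and $\psi^j(y)$ are both left divisors of $\partial x\in P_1$, so $j=0$ by $(*)$. \Eop

We may therefore define $\bar x\bar y=\overline{xy}$ whenever the two orbits have representatives $x$ and $y$ for which $xy$ is defined. Since $\psi$ is an automorphism, either one of the two representatives can be prescribed.

\begin{lemma}
$Q$ satisfies \textup{(G1)--(G4)}, and $\bar x\le\bar w$ if and only if $x\le\psi^j(w)$ for some $j$.
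\end{lemma}
\Proof Suppose $(\bar x\bar y)\bar z$ is defined. Choose $x$ and $y$ so that $xy$ is defined, and then $z$ so that $(xy)z$ is defined. Then $x(yz)$ is defined and has the same value. The converse is symmetric, and (G1) follows. Conditions (G3) and (G4) and the description of the order are immediate.

Suppose $\bar x\bar y=\bar x\bar z$. We can choose representatives with $xz=\psi^j(xy)$ for some $j$. If $x\in P_0$ then $xz=x\psi^j(y)$, so $z=\psi^j(y)$. If $xy\in P_0$ then $xz=xy$, so $z=y$. Otherwise $x\in P_1$ is a left divisor of both $xy$ and $\psi^j(xy)$, which lie in $P_1$. Then $j=0$ by $(*)$, and again $z=y$. Cancellation on the other side is proved in the same way, using right divisors. \Eop

\begin{proposition}
Any two elements of $Q$ have a greatest lower bound.
\end{proposition}
\Proof Given $x,y\in P$, put $m_j=x\wedge\psi^j(y)$. Each $\bar m_j$ is a lower bound for $\bar x$ and $\bar y$. Any lower bound has a representative below $x$, and this representative lies below some $\psi^j(y)$, hence below $m_j$. So it suffices to show that there is a greatest element among the $\bar m_j$.

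If $y\in P_0$ then $m_j=m_0$, and if $x\in P_0$ then $m_j=\psi^j(m_0)$. In these cases all the $\bar m_j$ coincide. Assume that $x,y\in P_1$. If $m_i$ and $m_j$ both lie in $P_1$ then
\[ \psi^i(y),\quad m_i,\quad x,\quad m_j,\quad \psi^j(y) \]
gives a path of length at most $4$ in $P_1$, so $i=j$. Thus at most one of the $m_j$ lies in $P_1$. If $m_j\in P_0$ then $m_j=\psi^{i-j}(m_j)\le\psi^i(y)$, so $m_j\le m_i$ for every $i$. Hence either the $m_j$ are all equal, or exactly one lies in $P_1$ and it is the greatest. \Eop

A finite poset with a top element and with greatest lower bounds is a lattice. We have therefore proved the main result of this section.

\begin{thm}\label{finite}
$Q$ is a finite germ.
\end{thm}

We also record that finitely many parabolic subgerms can be carried into $Q$ unchanged.

\begin{proposition}\label{keep}
Let $D$ be the union of finitely many finite parabolic subgerms of $P$. If $k$ is large enough then $x\mapsto\bar x$ is injective on $D$, and it maps each of these subgerms isomorphically onto a parabolic subgerm of $Q$.
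\end{proposition}
\Proof Each element of $P_1$ has finitely many left divisors. So for large $k$ the following holds: if $x\in D\cap P_1$ and $w\in(D\cup\partial D)\cap P_1$ satisfy $\psi^j(x)\le w$, then $j=0$. Taking $w=\psi^j(x)\in D$ gives injectivity on $D$.

Let $P'$ be one of the subgerms, with top element $\delta$. The left divisors of $\bar\delta$ are the images of the left divisors of $\delta$, and likewise on the right. Suppose that $x,y\in P'$ and that $\bar x\bar y$ is defined, so that $x\psi^j(y)$ is defined for some $j$. If $x$ or $y$ lies in $P_0$ then $xy$ is defined. Otherwise $\psi^j(y)\le\partial x$ forces $j=0$, and again $xy$ is defined. In each case $xy\in P'$ and $\bar x\bar y=\overline{xy}$. \Eop

\section{Poset groups and free kernels.}

The map $x\mapsto\bar x$ induces a surjection from $\Gamma(P)$ to $\Gamma(Q)$. We study its kernel by means of the complex of \cite{BW}.

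Let $K(P)$ be the complex with one vertex and with one $m$-simplex for each chain $I<x_1<\dots<x_m$ in $P$. The $i$th face, for $i\ge1$, is obtained by omitting $x_i$. The zeroth face is the chain $x_1^{-1}x_2<\dots<x_1^{-1}x_m$. The fundamental group of $K(P)$ is $\Gamma(P)$.

Let $Y$ be the cover of $K(P)$ corresponding to our kernel. Its vertex set is $\Gamma(Q)$. It has a simplex $(u;x_1,\dots,x_m)$ for each $u\in\Gamma(Q)$ and each chain $I<x_1<\dots<x_m$ in $P$, and the vertices of this simplex are
\[ u,\quad \bar x_1^{-1}u,\quad \dots,\quad \bar x_m^{-1}u. \]
In particular $(u;x)$ is an edge from $u$ to $\bar x^{-1}u$. Let $Y_+$ be the subcomplex of simplices all of whose vertices lie in $\Gamma_+(Q)$. For $m\ge 1$, the simplex $(u;x_1,\dots,x_m)$ belongs to $Y_+$ if and only if $\bar x_m\preceq u$.

\begin{definition}
For $u\in\Gamma_+(Q)$ with $u\ne1$, let $\Lambda(u)$ be the order complex of the subposet $\{x\in P : x\ne I,\ \bar x\preceq u\}$ of $P$.
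\end{definition}

\begin{lemma}\label{link}
$\Lambda(u)$ is non-empty and each of its components is contractible.
\end{lemma}
\Proof By Theorems~\ref{garside} and \ref{finite}, $u\wedge\bar\Delta=\bar r$ for some $r\ne I$ in $P$, and $\bar x\preceq u$ is equivalent to $\bar x\le\bar r$. So $\Lambda(u)$ is the union of the order complexes $\Lambda_j$ of the intervals $(I,\psi^j(r)]$, for $j\in\Z$. Each $\Lambda_j$ is a cone. If $r\in P_0$ these cones coincide and there is nothing more to prove.

Suppose that $r\in P_1$. For $i\ne j$, condition $(*)$ shows that $\psi^i(r)\wedge\psi^j(r)$ lies in $P_0$. Being fixed by $\psi$, it lies below every $\psi^h(r)$. So these meets are all equal to a single element $r_0$, and any two of the $\Lambda_j$ intersect in the order complex of $(I,r_0]$. If $r_0=I$ then $\Lambda(u)$ is a disjoint union of cones. If $r_0\ne I$ then the common intersection is a cone. Each $\Lambda_j$ deformation retracts onto it, and $\Lambda(u)$ is contractible. \Eop

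\begin{proposition}
$Y_+$ is connected and $\pi_1(Y_+)$ is free.
\end{proposition}
\Proof Filter $Y_+$ by the lengths of its vertices, starting from the single vertex $1$. The first vertex of a simplex is strictly longer than the others. The simplices of $Y_+$ with first vertex $u$ are those of a cone over $\Lambda(u)$. Hence each stage of the filtration is obtained from the previous one by attaching, for each $u$ of the next length, a cone along a map defined on $\Lambda(u)$.

By Lemma~\ref{link}, attaching this cone has the same effect up to homotopy as attaching a cone over a non-empty discrete set. So each stage is connected, and its fundamental group is the free product of the previous one with a free group. The union of such a sequence of groups is free. \Eop

\begin{proposition}
The inclusion of $Y_+$ in $Y$ induces an isomorphism of fundamental groups.
\end{proposition}
\Proof Since $\bar\Delta\bar x^{-1}\bar\Delta^{-1}$ is the inverse of the image of $\varphi^{-1}(x)$, the formula
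\[ \sigma(u;x_1,\dots,x_m)=(\bar\Delta u;\varphi^{-1}(x_1),\dots,\varphi^{-1}(x_m)) \]
defines an automorphism $\sigma$ of $Y$. It maps $Y_+$ into itself, and $Y$ is the increasing union of the subcomplexes $Y_j=\sigma^{-j}(Y_+)$, $j\ge0$.

For $u\in\Gamma_+(Q)$ let $e_u=(\bar\Delta u;\Delta)$. This is an edge of $Y_+$ from $\sigma(u)$ to $u$. Let $e=(u;x)$ be an edge of $Y_+$, ending at $v$. We claim that the paths $e_u\cdot e$ and $\sigma(e)\cdot e_v$ are homotopic in $Y_+$. If $x=\Delta$ they are equal. Otherwise put $y=\varphi^{-1}(x)$ and $z=\partial y$, so that $yz=zx=\Delta$. The triangles $(\bar\Delta u;y,\Delta)$ and $(\bar\Delta v;z,\Delta)$ lie in $Y_+$ and share the edge $(\bar\Delta v;z)$. Together they form a square bounded by the two paths, which proves the claim.

It follows that $\sigma:Y_+\to Y_+$ induces an isomorphism of fundamental groups. This map is the inclusion $Y_0\subset Y_1$ followed by the homeomorphism $\sigma:Y_1\to Y_0$. So that inclusion induces an isomorphism. Applying powers of $\sigma$, we see that the same is true of each inclusion $Y_j\subset Y_{j+1}$. \Eop

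The last two propositions identify $\pi_1(Y)$ as a free group, which gives the following theorem.

\begin{thm}\label{free}
The kernel of $\Gamma(P)\to\Gamma(Q)$ is free.
\end{thm}

Theorem~\ref{known} and Proposition~\ref{periodic} allow us to apply this to Artin groups.

\begin{corollary}
Every irreducible Artin group of Euclidean type has a homomorphism with free kernel to the poset group of a finite germ.
\end{corollary}

The smallest case can be seen by hand.

\begin{example}
In type $\widetilde A_1$ the germ $P$ consists of $I$, $\Delta$ and elements $a_i$, $i\in\Z$, with $a_ia_{i+1}=\Delta$. The group $\Gamma(P)$ is free on $a_0$ and $a_1$, and $\varphi(a_i)=a_{i+2}$. Passing to $Q$ reduces the subscripts modulo $2k$, so $\Gamma(Q)$ is the Artin group with two generators and label $2k$. Here $\Lambda(u)$ is contractible when $\bar\Delta\preceq u$, and otherwise it is an infinite discrete set.
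\end{example}

\section{Amalgams.}

Now let $(W,S)$ be any Coxeter system with $S$ finite and ordered. Call $T\subseteq S$ \emph{complete} if no two of its elements have label $\infty$. Its \emph{components} are the connected components of its Coxeter diagram. We assume that the Artin group $A$ is of type FE, that is, that each component of each complete subset is of finite or Euclidean type. By a \emph{Euclidean subset} we mean a complete connected subset of Euclidean type. Every proper subset of a Euclidean subset is of finite type. It follows that a Euclidean subset is a component of every complete set containing it.

For each Euclidean subset $E$ let $P_E$ be the germ of Theorem~\ref{known}. Let $Q_E$ be a finite quotient as in Theorem~\ref{finite}, with $k$ so large that Proposition~\ref{keep} applies to all the subgerms $P_R$ with $R$ a proper subset of $E$. For such $R$ we have $\Gamma(P_R)=A_R$.

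\begin{definition}
A \emph{system} $G$ is a choice, for each Euclidean subset $E$, of a group $G_E$ from among
\[ A_E,\qquad \Gamma(P_E),\qquad \Gamma(Q_E). \]
We call $G$ a \emph{lattice system} if the first choice is never made. For $T$ of finite type we put $G_T=A_T$, and for any complete $T$ we let $G_T$ be the direct product of the groups assigned to its components. There are natural maps $G_R\to G_T$ for $R\subseteq T$. For an arbitrary $U\subseteq S$ we define $G_U$ to be the colimit of the groups $G_T$ with $T\subseteq U$ complete.
\end{definition}

If the first choice is always made then $G_U=A_U$. Suppose that $s,t\in U$ have label $\infty$, and put
\begin{equation}\label{split}
U_1=U-\{s\},\qquad U_2=U-\{t\},\qquad U_0=U-\{s,t\}.
\end{equation}
Every complete subset of $U$ lies in $U_1$ or in $U_2$. So in any system $G_U$ is the pushout of $G_{U_1}$ and $G_{U_2}$ over $G_{U_0}$. We abbreviate $G_{U_i}$ to $G_i$.

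\subsection{Lattice systems.}
Let $G$ be a lattice system. For complete $T$ we have $G_T=\Gamma(J_T)$, where $J_T$ is the product of the germs assigned to the components of $T$. By Propositions~\ref{sub} and \ref{keep}, $J_R$ is a parabolic subgerm of $J_T$ for $R\subseteq T$, and $J_R\cap J_{R'}=J_{R\cap R'}$.

A \emph{box} in $G_U$ is a set of the form $\{gy : y\in J_T,\ y\le x\}$, where $g\in G_U$, $T\subseteq U$ is complete and $x\in J_T$. A \emph{block} is either a box or a left coset of the image of some $G_R$ with $R\subseteq U$. Left translates of blocks are blocks.

\begin{proposition}\label{blocks}
For a lattice system and any $U\subseteq S$ the following hold.
\begin{enumerate}
\item[(a)] For $R,R'\subseteq U$ the map $G_R\to G_U$ is injective, and $G_R\cap G_{R'}=G_{R\cap R'}$.
\item[(b)] The intersection of $G_R$ with a box of $G_U$ is empty or a box of $G_R$, and similarly for blocks.
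\item[(c)] Finitely many blocks of $G_U$ which meet pairwise have a common element.
\end{enumerate}
Moreover $G_U$ is torsion-free.
\end{proposition}
\Proof First suppose that $U$ is complete. Then $G_U$ is torsion-free and (a) follows from Lemma~\ref{parabolic}. Boxes are intervals of the lattice $G_U$, so by the same lemma all blocks are convex sublattices.

If a box meets $G_R$, the intersection is a convex sublattice on which $l$ is bounded. It is therefore an interval, from $a$ to $b$ say. Since $a$ and $b$ lie in a box we have $b\preceq a\Delta$, so $a^{-1}b\in J_U\cap G_R=J_R$. This proves (b) for boxes. For cosets it follows from (a).

Given three convex sublattices which meet pairwise, choose elements $a$, $b$ and $c$ in the three intersections. The element
\[ (a\wedge b)\vee(b\wedge c)\vee(c\wedge a) \]
lies between the meet and the join of any two of $a,b,c$, so it lies in all three sublattices. An intersection of convex sublattices is again one, so (c) follows by induction on the number of blocks.
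\vskip .2cm
Now suppose that $U$ is not complete. We use (\ref{split}) and induction on $|U|$. The group $G_0$ embeds in $G_1$ and $G_2$, so $G_U=G_1*_{G_0}G_2$ is an amalgamated product and is torsion-free. Put $R_i=R\cap U_i$. Then $G_R$ is the pushout of $G_{R_1}$ and $G_{R_2}$ over $G_{R_0}$, and $G_{R_i}\cap G_0=G_{R_0}$ in $G_i$. So reduced words in $G_R$ remain reduced in $G_U$. Hence $G_R$ embeds in $G_U$ and $G_R\cap G_i=G_{R_i}$.

Let $g\in G_R\cap G_{R'}$. We show that $g\in G_{R\cap R'}$ by induction on its syllable length. If $g\in G_i$ then $g\in G_{R_i}\cap G_{R'_i}$ and we are done. Otherwise the first syllables $a$ and $a'$ of reduced words for $g$ in $G_R$ and $G_{R'}$ lie in the same factor $G_i$ and satisfy $aG_0=a'G_0$. The blocks $G_{R_i}$, $G_{R'_i}$ and $aG_0$ of $G_i$ meet pairwise, so they have a common element $c$. Then $c\in G_{R\cap R'}$, and $c^{-1}g$ is an element of $G_R\cap G_{R'}$ with fewer syllables. This completes (a).

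Part (b) for cosets follows from (a). A box lies in a coset $gG_T$ with $T$ complete, and $gG_T\cap G_R$ is empty or a coset of $G_{T\cap R}$. So (b) for boxes reduces to the complete case.

For (c) we use the Bass--Serre tree \cite{serre}. Its vertices $v$ correspond to the cosets $X_v$ of $G_1$ and $G_2$, and its edges $e$ to the cosets $X_e$ of $G_0$. For a block $B$, let $\tau(B)$ be the union of the closed edges $e$ such that $X_e$ meets $B$. Its vertices are those $v$ for which $X_v$ meets $B$. Any two elements of $B$ can be joined within $B$ by successive right multiplications by elements of $G_1\cup G_2$, so $\tau(B)$ is a subtree.

Let $B_1,\dots,B_m$ meet pairwise. Then so do their subtrees, which therefore have a common vertex $v$. We claim that $B_i\cap B_j$ meets $X_v$. Among the vertices $v'$ for which $X_{v'}$ meets $B_i\cap B_j$, choose one nearest to $v$. Suppose that $v'\ne v$, and let $e$ be the first edge on the path from $v'$ to $v$. This edge lies in both $\tau(B_i)$ and $\tau(B_j)$. By (b), the sets $B_i\cap X_{v'}$, $B_j\cap X_{v'}$ and $X_e$ are translates of blocks of $G_1$ or $G_2$, and they meet pairwise. By induction they have a common element. Then the other end of $e$ contradicts the choice of $v'$, and the claim is proved. The sets $B_i\cap X_v$ thus meet pairwise, and induction applied in $X_v$ gives a common element. \Eop

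A connected graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. A group is \emph{Helly} if it acts properly and cocompactly on such a graph. By the local-to-global theorem of \cite{CCHO}, a connected locally finite graph is Helly provided that its clique complex is simply connected and every family of pairwise intersecting maximal cliques has a common vertex.

\begin{proposition}\label{helly}
If $G_E=\Gamma(Q_E)$ for every Euclidean subset $E$, then $G_S$ is a Helly group.
\end{proposition}
\Proof For $U\subseteq S$ make $G_U$ into a graph by joining distinct elements which lie in a common box. All the germs $J_T$ are finite. So this graph is connected and locally finite, and $G_U$ acts on it properly and cocompactly.

We show by induction on $|U|$ that every clique $Z$ lies in a box. If $U$ is complete then $y\preceq x\Delta$ for all $x,y\in Z$. Let $m$ be the meet of the finite set $Z$. Right multiplication by $\Delta$ preserves meets, so $m\preceq y\preceq m\Delta$ for all $y\in Z$, as required. If $U$ is not complete we use (\ref{split}). Each box lies in some $X_v$, so the edges $xG_0$ of the Bass--Serre tree, for $x\in Z$, meet pairwise. They therefore have a common vertex $v$, and $Z\subseteq X_v$. By Proposition~\ref{blocks}(b), $Z$ is a translate of a clique in the graph of $G_1$ or $G_2$, and the induction hypothesis applies.

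Thus the maximal cliques in $G_S$ are boxes. A pairwise intersecting family of them is finite, by local finiteness, and has a common vertex by Proposition~\ref{blocks}(c).

Finally, $G_S$ is generated by the union of the germs $J_T$, subject to the products in these germs. An edge in a box, from $gy$ to $gy'$, is homotopic within that box to the path through $g$. So every loop in the clique complex is homotopic to a loop in the Cayley graph for these generators. Each defining relation bounds a triangle in a box. Hence the clique complex is simply connected. \Eop

\subsection{Changing one Euclidean subset.}

\begin{proposition}\label{change}
Let $G$ and $G'$ be systems which differ only at one Euclidean subset $E$, and let $f:G_E\to G'_E$ be one of the maps $A_E\to\Gamma(P_E)$ and $\Gamma(P_E)\to\Gamma(Q_E)$. Suppose that $G'_R\to G'_U$ is injective for all $R\subseteq U\subseteq S$. Then each of the induced maps $G_U\to G'_U$ is injective in the first case, and has free kernel in the second.
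\end{proposition}
\Proof The map $f$ itself has the stated property, by Theorems~\ref{known} and \ref{free}. We use induction on $|U|$. If $U$ does not contain $E$ then $G_U=G'_U$, so assume that $E\subseteq U$.

Suppose first that every element of $U-E$ commutes with every element of $E$. Each complete subset of $U$ then lies in a complete set $E\cup T$ with $T\subseteq U-E$. Hence $G_U=G_E\times G_{U-E}$ and $G'_U=G'_E\times G_{U-E}$, and the result follows from that for $f$.

Otherwise there is an $s\in U-E$ such that $E\cup\{s\}$ is connected. This set cannot be complete, so $s$ has label $\infty$ with some $t\in E$. We use (\ref{split}) for this pair. Neither $U_0$ nor $U_2$ contains $E$, so $G_0=G'_0$ and $G_2=G'_2$. The map $G_0\to G_1$ is injective, since its composite with $G_1\to G'_1$ is. So the map in question is a map of amalgamated products
\[ G_1*_{G_0}G_2\longrightarrow G'_1*_{G_0}G_2 . \]
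In the first case $G_1\to G'_1$ is injective by induction. Reduced words then remain reduced, and the map is injective. In the second case the kernel $N$ meets $G_2$ and $G_0$ trivially. It meets $G_1$ in the kernel of $G_1\to G'_1$, which is free by induction. Being normal, $N$ acts on the Bass--Serre tree with trivial edge stabilisers and free vertex stabilisers. It is therefore a free product of free groups \cite{serre}. \Eop

We can now describe an arbitrary Artin group of type FE.

\begin{thm}\label{tower}
Let $A$ be an Artin group of type FE. There are torsion-free groups and homomorphisms
\[ A\longrightarrow H_0\longrightarrow H_1\longrightarrow\dots\longrightarrow H_m \]
such that the first map is injective, each of the others has free kernel, and $H_m$ is a Helly group.
\end{thm}
\Proof Let $E_1,\dots,E_m$ be the Euclidean subsets of $S$. Let $H_j$ be the group $G_S$ for the lattice system which assigns $\Gamma(Q_{E_i})$ to $E_i$ for $i\le j$ and $\Gamma(P_{E_i})$ for $i>j$. These groups are torsion-free by Proposition~\ref{blocks}. By Propositions~\ref{blocks}(a) and \ref{change}, each map $H_{j-1}\to H_j$ has free kernel. By Proposition~\ref{helly}, $H_m$ is Helly.

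Starting from the system which defines $H_0$, replace $\Gamma(P_E)$ by $A_E$ for one Euclidean subset at a time. Consider one step, from $G'$ to $G$, and suppose that all the maps $G'_R\to G'_U$ are injective. By Proposition~\ref{change}, $G_U$ embeds in $G'_U$ for every $U$. Consequently all the maps $G_R\to G_U$ are injective, and the process can continue. After $m$ steps we have an embedding of $A$ in $H_0$. \Eop

\section{The Farrell--Jones conjecture.}

We say that a group $H$ \emph{satisfies the Farrell--Jones conjecture} if, for every additive category with an action of $H$ (and with an involution, in the case of $L$-theory), the $K$- and $L$-theoretic assembly maps for the family of virtually cyclic subgroups are isomorphisms. We need only the following four facts about this property.
\begin{enumerate}
\item It passes to subgroups \cite[section 2]{BFL}.
\item Let $p:H\to H'$ be a homomorphism. If it holds for $H'$, and for $p^{-1}(Z)$ whenever $Z\le H'$ is virtually cyclic, then it holds for $H$ \cite[section 2]{BFL}.
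\item It holds for Helly groups \cite{CCGHO}.
\item It holds for free groups and for extensions of a free group by $\Z$, where the free group may have infinite rank. This is a case of the theorem of Br\"uck, Kielak and Wu on normally poly-free groups \cite{BKW}, which builds on \cite{BFW}.
\end{enumerate}

\begin{lemma}\label{lift}
Let $p:H\to H'$ have free kernel. If $H'$ is torsion-free and satisfies the Farrell--Jones conjecture, then $H$ satisfies the conjecture.
\end{lemma}
\Proof A virtually cyclic subgroup of $H'$ is trivial or infinite cyclic. Its preimage is therefore free or an extension of a free group by $\Z$. Now apply (4) and (2). \Eop

In Theorem~\ref{tower} the group $H_m$ satisfies the conjecture by (3). Lemma~\ref{lift} carries this back to $H_{m-1},\dots,H_0$ in turn, and (1) carries it to $A$. This proves our main result.

\begin{thm}
Every Artin group of type FE satisfies the $K$- and $L$-theoretic Farrell--Jones conjecture with coefficients in additive categories. In particular, every Artin group of Euclidean type does so.
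\end{thm}

These groups are torsion-free, so the standard consequences of the conjecture \cite{LR} apply to them.

\begin{corollary}
If $A$ is an Artin group of type FE then $\mathrm{Wh}(A)$, $\widetilde K_0(\Z A)$ and $K_i(\Z A)$ for $i<0$ all vanish. For every regular ring $\mathcal R$ the assembly map $H_*(BA;\mathbf K(\mathcal R))\to K_*(\mathcal RA)$ is an isomorphism.
\end{corollary}

\end{document}
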